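\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Rigorous theory of the performance gain from sparse imitation\\
in a competitive population of arbitrary memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the networked Minority Game of Anghel {\em et al.} for a
large population, with no closure approximation. For memory $m=1$ we
find the attendance levels in closed form and prove that the success
rate peaks at a height between $0.414$ and $0.424$. For every $m\ge2$
we prove that, once the strategy scores have tied often enough, a
network of finite mean degree outperforms both the unconnected and
the highly connected population. It reduces the shortfall from the
ideal success rate $1/2$ by a factor of at least
$(1-o(1))\,2^{m/2}/\sqrt{\pi}$. Random initial reputations bring the
success rate arbitrarily close to $1/2$ for every $m$.
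\noindent{PACS numbers: 02.50.Le, 05.65.+b, 87.23.Ge, 89.65.Gh}
\end{abstract}

\maketitle

Populations that compete for a scarce resource often also exchange
advice through a social network. The standard model of the
competition is the Minority Game (MG) \cite{arthur,challet}. Anghel
{\em et al.} \cite{anghel} added the advice by letting each agent copy
the acquaintance with the best forecasting record. Their simulations
showed that a few links per agent help the population, while many
links harm it. Simulations on other networks followed
\cite{lee,clemson}. Lo {\em et al.} \cite{lo} explained the optimum for
memory $m=1$ by sorting the agents into species according to the
Hamming distance $D$ between their strategies. They also found
numerically that copying the second-best neighbor works better. A
related theory treats agents who compare strategy scores instead of
records, in which case links only lower the performance
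\cite{lo2}.

The theory of Ref.~\cite{lo} assumes anti-persistent dynamics, borrows
the records from the unconnected game, and ranks the agents within a
species by their latest wins. We know of no proof that the optimum
exists, and of no estimate of how large the gain can be at higher
memory. Here we supply both. Three facts drive the results: (i) a
record is the best strategy score minus a penalty for lost coin
tosses; (ii) these tosses spread the records apart, so that only
agents with $D=0$ keep trading the lead; and (iii) an exact sum rule
converts records and changes of lead into the global success rate.
For $m=1$ our results need no dynamical assumption. For $m\geq2$ they
need the strategy scores to have tied often enough. This follows from
the restoration of scores assumed in Ref.~\cite{lo}, and it can also
be guaranteed by the choice of initial condition.

In the model, an odd number $N$ of agents each take an action $\pm1$
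at turns $t=0,1,\dots$. The outcome $\omega_t$ is the minority action.
The history $\mu$ is the string of the last $m$ outcomes and has
$P=2^m$ values. Each agent draws $s=2$ strategies $\alpha,\beta$
independently and uniformly from $\{\pm1\}^P$. A strategy gains a point
when right and loses one when wrong. Its score is therefore
$\alpha\cdot u$, where $u^\nu$ is the sum of the outcomes that have so
far followed history $\nu$. An agent's {\em prediction} is that of her
higher-scoring strategy, with a fair coin settling ties. Her {\em
record} $R$ is the number of her right predictions minus the number of
wrong ones. Each pair of agents is linked with probability
$p=\lambda/N$, and an agent's {\em circle} consists of herself and her
neighbors. She acts on the prediction of the member with the highest
record, chosen uniformly if there are several. Scores and records
start at zero. If $A_t$ is the mean action, the mean success rate over
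$T$ turns is
\begin{equation}
\langle w\rangle=\frac{1-\delta}{2},\qquad
\delta=\frac1T\sum_{t<T}|A_t| .
\label{w}
\end{equation}
We call $\delta$ the shortfall.

We let $N\to\infty$ at fixed $m,\lambda,T$, and then take $T$ large.
Suppose first that the outcomes are prescribed. The strategies,
records and predictions of different agents are then independent and
identically distributed. Given the graph, agents more than two links
apart act independently, and an agent's expected action depends only
on her degree. On average only $O(N)$ pairs lie within two links, and
the empirical degree distribution tends to Poisson($\lambda$). By
Chebyshev's inequality $A_t\to a_t$ in probability, where $a_t$ is the
expected action produced by a circle of $1+{\rm Poisson}(\lambda)$
independent agents. This number is a function of the earlier outcomes.

There are finitely many outcome sequences of length $T$, so the
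convergence holds for all of them at once. The real game coincides
with the prescribed game for the sequence it actually generates.
Hence, with probability tending to one, that sequence is {\em
admissible}:
\begin{equation}
\omega_ta_t=-|a_t|\qquad\hbox{for all }t<T .
\label{adm}
\end{equation}
A bound proved for every admissible sequence thus holds in the real
game, up to an error that vanishes in probability as $N\to\infty$.
Nothing is assumed about the outcome when $a_t=0$.

From now on $\delta=T^{-1}\sum_t|a_t|$, probabilities refer to a random
circle with prescribed outcomes, and error terms in $t$ or $T$ are
uniform over admissible sequences. We shall use
\begin{equation}
G(y)=(1-y)e^{-\lambda y},\qquad \Lambda=\lambda+\lambda^2/2 .
\label{G}
\end{equation}
Here $G(y)$ is the probability that a circle contains nobody from a
class forming a fraction $y$ of the population, and $\Lambda$ is the
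mean number of pairs in a circle.

Write $\eta=(\alpha+\beta)/2$ and $\xi=(\alpha-\beta)/2$. The support
of $\xi$ consists of the $D$ histories on which the two strategies
differ, and the better score is $\eta\cdot u+|\xi\cdot u|$. Call a turn
a {\em toss} for the agent if $\xi\cdot u=0$ and $\xi^\mu\ne0$. At any
other turn her record and her better score change by the same amount,
because the integer $\xi\cdot u$ moves by at most one. At a toss the
better score rises by one, while the record changes by $\pm1$
according to her coin. We obtain a discrete form of Tanaka's formula,
\begin{equation}
R=\eta\cdot u+|\xi\cdot u|-2F,\qquad
F\sim{\rm Bin}(L_\xi,\tfrac12).
\label{rec}
\end{equation}
The number of tosses so far, $L_\xi(t)$, is fixed by $\xi$ and the
outcomes. The numbers $F$ of lost tosses are independent between
agents.

Consider first $\lambda=0$, where the dynamics is known
\cite{eulerian,markov,lo2}. Suppose that all $|u^\nu|\le1$ and that
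$\kappa$ components are nonzero. Call the turn {\em even} if $u^\mu=0$
and {\em odd} otherwise. At an even turn $a_t=0$ by symmetry. At an odd
turn the $\kappa$ nonzero components are equivalent, and $2\xi\cdot u$
is a sum of $2\kappa$ fair signs. Therefore
\begin{equation}
u^\mu a_t=\frac{{\rm E}|\xi\cdot u|}{\kappa}
=\binom{2\kappa}{\kappa}4^{-\kappa}\equiv c_\kappa .
\label{ck}
\end{equation}
Since $c_\kappa>0$, Eq.~(\ref{adm}) gives $\omega_t=-u^\mu$. The bound
$|u^\nu|\le1$ persists, and the visits to each history alternate
between even and odd. This is anti-persistence. Half of the turns are
odd and $c_\kappa$ decreases with $\kappa$, so
\begin{equation}
\delta(\lambda=0)\ge c_P/2-O(1/T),\qquad c_P\sim(\pi P)^{-1/2}.
\label{zero}
\end{equation}

We now solve the case $m=1$ for $\lambda>0$. The histories are
$\mu=\pm1$, and the species $D=0,1,2$ have weights $1/4,1/2,1/4$. We
first show that anti-persistence survives the network. Let
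$|u^\pm|\le1$, let the turn be odd, and split $u^\mu a_t$ according to
the strategies of the agent being followed. If her $\xi^\mu=0$, she
predicts $\eta^\mu$. Changing $\eta^\mu$ from $-u^\mu$ to $u^\mu$ leaves
$L_\xi$ unchanged and raises her record by two, which cannot make her
less likely to be followed. Such agents contribute at least zero. If
her $\xi^\mu\ne0$, she either predicts $u^\mu$ or tosses a coin, because
$|u^{-\mu}|\le1$. Isolated agents whose $\xi$ has support $\{\mu\}$ make
the total strictly positive. Hence $\omega_t=-u^\mu$, and
$|u^\pm|\le1$ forever.

Each history is thus followed by the two outcomes equally often, up
to one. The transitions $+\to-$ and $-\to+$ also alternate, so all four
transitions have occurred $t/4+O(1)$ times by turn $t$. A $D=1$ agent
tosses exactly at the even visits to one history, which gives
\begin{equation}
L_\xi=t/4+O(1)\qquad(D=1).
\label{L1}
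\end{equation}

The $D=2$ species consists of two equally common types: type I with
$\xi=\pm(1,1)$ and type II with $\xi=\pm(1,-1)$. Both toss when
$\kappa=0$, neither when $\kappa=1$, and exactly one when $\kappa=2$.
Let $\tau_0$ and $\tau_2$ count the turns so far with $\kappa=0$ and
$\kappa=2$. Since $\kappa$ changes by one at each turn,
\begin{equation}
\tau_0+\tau_2=t/2+O(1),\qquad L_{\rm I}+L_{\rm II}=2\tau_0+\tau_2 .
\label{count}
\end{equation}

The network forces the two types to toss equally often. At an even
turn, agents with $\xi^\mu=0$ contribute nothing to $a_t$, since their
records do not depend on $\eta^\mu$. Neither do agents who toss. So
$a_t=0$ if $\kappa=0$. If $\kappa=1$, then $u^{-\mu}$ equals the
outcome at the last visit to $-\mu$. That outcome led to the history
$\mu$, so $u^{-\mu}=\mu$. Type I then predicts $\mu$ and type II
predicts $-\mu$, and
\begin{equation}
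a_t=\mu\,(\pi_{\rm I}-\pi_{\rm II}),
\label{even}
\end{equation}
where $\pi_{\rm I}$ and $\pi_{\rm II}$ are the probabilities of
following each type.

At such a turn both types have $R=1-2F$. Thus
$\pi_{\rm I}(L_{\rm I},L_{\rm II})$ is nonincreasing in its first
argument and nondecreasing in its second, and
$\pi_{\rm II}(L,L')=\pi_{\rm I}(L',L)$. If $L_{\rm I}<L_{\rm II}$, it
follows that $\pi_{\rm I}\ge\pi_{\rm II}$. Circles made of one agent of
each type make this inequality strict. Then $\omega_t=-\mu$, which
gives $u^+=-u^-$ and a toss for type I alone at the next turn. If
$L_{\rm II}<L_{\rm I}$, then in the same way $\omega_t=\mu$, and type II
alone tosses. Every turn with $\kappa=2$ arises from an even turn with
$\kappa=1$, so $|L_{\rm I}-L_{\rm II}|\le1$ at all times.

Up to $O(1)$, half of the $\kappa=2$ turns are therefore tosses for
type II. At each of them $u=(\mu,\mu)$ and the history is $\mu$.
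Anti-persistence then forces two outcomes $-\mu$, which restore
$u=0$. Hence $\tau_0\ge\tau_2/2-O(1)$, and Eq.~(\ref{count}) yields
\begin{equation}
\tau_0\ge \frac t6-O(1),\qquad
L_{\rm I},L_{\rm II}\ge\frac t3-O(1).
\label{L2}
\end{equation}

Equations (\ref{rec}), (\ref{L1}) and (\ref{L2}) settle who is
followed. Records are bounded for $D=0$, have mean $-t/4+O(1)$ for
$D=1$, and have mean at most $-t/3+O(1)$ for $D=2$. Except with
probability exponentially small in $t$, the leader of a circle belongs
to the lowest species present. Within the species $D=1$ or $D=2$, the
values of $L_\xi$ and of $\eta\cdot u+|\xi\cdot u|$ differ only by
$O(1)$. Such a difference changes the binomial law of $R$ by
$O(t^{-1/2})$ in total variation. To this accuracy, a leader from
either species is an unbiased sample of that species, whatever her
latest wins. In particular Eq.~(\ref{even}) gives $a_t=O(t^{-1/2})$ at
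even turns.

At odd turns we add the contributions to $u^\mu a_t$. A $D=1$ agent
leads with probability $G(\frac14)-G(\frac34)$ and contributes $1/2$ on
average. A $D=2$ agent leads with probability $G(\frac34)$ and
contributes $1$ if $\kappa=1$, or $1/2$ if $\kappa=2$. The $D=0$ agents
are ranked by their strategy score. For $\kappa=1$ the scores $1,-1$
have population weights $\frac18,\frac18$ and contribute $1,-1$. Their
total is $[1-G(\frac18)]-[G(\frac18)-G(\frac14)]$. For $\kappa=2$ the
scores $2,0,-2$ have weights $\frac1{16},\frac18,\frac1{16}$ and
contribute $1,0,-1$. Their total is
$[1-G(\frac1{16})]-[G(\frac3{16})-G(\frac14)]$. Thus
$|a_t|=b_\kappa+O(t^{-1/2})$, with
\begin{align}
b_1&=1-\tfrac74e^{-\lambda/8}+\tfrac98e^{-\lambda/4}
+\tfrac18e^{-3\lambda/4},\label{b1}\\
b_2&=1-\tfrac{15}{16}e^{-\lambda/16}-\tfrac{13}{16}e^{-3\lambda/16}
+\tfrac98e^{-\lambda/4}.\label{b2}
\end{align}

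Put $\theta=\tau_0(T)/T$. The odd turns with $\kappa=1$ are those that
restore $u=0$, so they have frequency $\theta$. Those with $\kappa=2$
have frequency $\frac12-\theta$. Let $\sigma$ be the root-mean-square
deviation of the attendance from $N/2$. Up to $O(T^{-1/2})$,
\begin{align}
\langle w\rangle&=\tfrac12-\tfrac12
\left[\theta b_1+(\tfrac12-\theta)b_2\right],\label{w1}\\
4\sigma^2/N^2&=\theta b_1^2+(\tfrac12-\theta)b_2^2,
\qquad \tfrac16\le\theta\le\tfrac12 .\label{s1}
\end{align}
By Eq.~(\ref{ck}) these formulas also hold at $\lambda=0$, with
$0\le\theta\le\frac12$. The value $\theta=\frac14$ used in
Ref.~\cite{lo} then gives $25/64$, the mean of its three species
rates. The actual $\theta$ depends on the outcomes at $a_t=0$, which
are decided by fluctuations, and we do not determine it.

\begin{table}
\caption{Equations (\ref{b1})--(\ref{w1}) evaluated for $m=1$. The
intervals cover all allowed $\theta$ and are rounded outward.}
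\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\lambda$&$b_1$&$b_2$&$\langle w\rangle$\\ \hline
$0$&$0.5000$&$0.3750$&$[0.3750,\,0.4063]$\\
$1$&$0.3908$&$0.3219$&$[0.4022,\,0.4138]$\\
$2.7$&$0.3406$&$0.2911$&$[0.4148,\,0.4231]$\\
$5$&$0.3886$&$0.3182$&$[0.4028,\,0.4146]$\\
$\infty$&$1$&$1$&$1/4$
\end{tabular}
\end{ruledtabular}
\end{table}

The peak does not depend on knowing $\theta$. Convexity of $G$ gives
$b_1>b_2$, so the extremes of Eq.~(\ref{w1}) occur at the ends of the
range of $\theta$. The derivatives of $b_1$ and $b_2$ have the signs of
the increasing functions $7-9e^{-\lambda/8}-3e^{-5\lambda/8}$ and
$15e^{3\lambda/16}+39e^{\lambda/16}-72$. Each level therefore has a
single minimum: $b_1\simeq0.3406$ at $\lambda\simeq2.68$, and
$b_2\simeq0.2910$ at $\lambda\simeq2.82$. Together with Table~\ref{tab},
this proves that $\lambda=2.7$ beats every $\lambda\le1$ and every
$\lambda\ge5$, and that the best success rate lies between $0.414$ and
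$0.424$. Likewise $\sigma/N>0.132$ at $\lambda=0$, $\sigma/N<0.121$ at
$\lambda=2.7$, and $\sigma/N\to8^{-1/2}$ as $\lambda\to\infty$.

For general $m$ we use a sum rule that does not require
anti-persistence. Let $M_t$ be the highest record in a circle. All
records have the parity of $t$. So $M_t$ rises by one if some member
holding the highest record is right, and falls by one otherwise. The
follower's payoff $\pm1$ equals $M_{t+1}-M_t$, except when she picks a
wrong leader while a joint leader is right. In that case it is lower
by two. If $g\geq1$ joint leaders are wrong and $h\ge1$ are right, this
costs $2g/(g+h)\le gh$ on average. Let $Q_t$ count the pairs in the
circle with equal records and opposite predictions, so that
$gh\le Q_t$. The follower's expected payoff is $\omega_ta_t$, and
Eq.~(\ref{adm}) gives
\begin{equation}
T\delta\le\sum_{t<T}{\rm E}\,Q_t-{\rm E}\,(M_T-M_0).
\label{sum}
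\end{equation}
Bounding a follower's regret by changes of lead is standard in online
learning \cite{ftl}. The minority rule turns it into a bound on the
global shortfall.

We bound the last term first. After a toss $\xi\cdot u\ne0$, so the
next visit to the support of $\xi$ is not a toss. Hence
\begin{equation}
L_\xi(T)\le\tfrac12\,(1+\hbox{number of visits to the support}).
\label{visits}
\end{equation}
Given $D$, the support is a uniformly random set of $D$ histories and
$\eta$ has mean zero. Equations (\ref{rec}) and (\ref{visits}) give
${\rm E}(R\,|\,D)\ge-(1+DT/P)/2$, however unevenly the histories occur.
Apply this to a member having the smallest distance $D_{\min}$ in the
circle:
\begin{equation}
{\rm E}\,M_T\ge-\frac{T}{2P}\,{\rm E}D_{\min}-\frac12 .
\label{M}
\end{equation}
Let $x=\lambda2^{-P}$ be the mean number of $D=0$ neighbors. Since
$\sum_{k\le d}\binom Pk\ge1+dP$ for $d<P$,
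\begin{equation}
{\rm E}D_{\min}=\sum_{d=0}^{P-1}
G\Big(2^{-P}\sum_{k\le d}\binom Pk\Big)
\le\frac{e^{-x}}{1-e^{-xP}} .
\label{Dmin}
\end{equation}

Two kinds of pair contribute to $Q_t$. A circle contains on average
$\Lambda4^{-P}$ pairs of $D=0$ agents. Such a pair is counted exactly
when a single agent holding their two strategies would toss. Those
strategies differ on each history with probability $1/2$. By
Eq.~(\ref{visits}), the pair is counted at most $T/4+1/2$ times on
average.

Every other pair contains an agent with $D\ge1$. She has made at least
$\ell_t=\min_{\xi\ne0}L_\xi(t)$ tosses. No value of
${\rm Bin}(L,\frac12)$ has probability above $(1+L)^{-1/2}$.
Conditioning on everything except her coins, we see from
Eq.~(\ref{rec}) that the two records coincide with probability at most
$(1+\ell_t)^{-1/2}$. Inserting these bounds in Eq.~(\ref{sum}), we find
for every $m$, every $\lambda$ and every admissible sequence
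\begin{align}
\delta&\le B(\lambda)+\frac{\Lambda}{T}\sum_{t<T}
\frac1{\sqrt{1+\ell_t}}+O(1/T),\label{main}\\
B(\lambda)&=\frac{{\rm E}D_{\min}}{2P}+\frac{x^2}{8}
+\frac{2^{-P}x}{4}.\label{B}
\end{align}
This inequality is our central result for general memory.

The term containing $\ell_t$ can be made negligible in two ways.
First, it tends to zero along any run in which $u$ returns to zero
infinitely often, as Ref.~\cite{lo} assumes and as Eq.~(\ref{L2})
proves for $m=1$. In such a run, a history that recurs forever must be
followed by each outcome infinitely often, or its component of $u$
would diverge. Every history therefore recurs. After each return, the
first visit to the support of any $\xi\neq0$ is a toss, so
$\ell_t\to\infty$.

Second, we can remove all assumptions by choosing the initial
condition. The Eulerian trail \cite{eulerian} is a cycle of $2P$
outcomes in which each history is followed once by each outcome.
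Impose $n$ circuits of it as a warm-up, and then let the game run by
its unmodified rules. Each circuit starts and ends at $u=0$ and gives
every $\xi\ne0$ a toss. Thus $\ell_t\ge n$ ever after, and the term is
at most $\Lambda/\sqrt{n}+O(1/T)$. The imposed turns change the time
averages by $O(1/T)$, and Eq.~(\ref{zero}) holds for this start too.

The opposite regime of many links can be bounded for either start. By
Eq.~(\ref{rec}) no record exceeds $\sum_\nu|u^\nu|$. This value is
reached by any $D=0$ agent holding one chosen strategy that agrees in
sign with all nonzero $u^\nu$. Such agents form a fraction $4^{-P}$ of
the population. If a circle contains one, every leader uses a strategy
of maximal score and predicts $u^\mu$ at an odd turn. Hence
$u^\mu a_t\ge1-2G(4^{-P})$, which is positive for $\lambda>4^P\ln2$.
Anti-persistence follows as before, and for these $\lambda$
\begin{equation}
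\delta\ge\tfrac12-e^{-\lambda/4^P}-O(1/T).
\label{dense}
\end{equation}

We can now compare the three regimes. Take $x=2/P$. For $m=2$ this
means $\lambda=8$, and Eqs.~(\ref{Dmin}) and (\ref{B}) give $B<0.127$,
whereas $c_4/2=35/256>0.136$. For $m\ge3$ they give
\[
PB\le\frac{1}{2(1-e^{-2})}+\frac1{2P}+2^{-P-1}<0.65 .
\]
On the other hand $Pc_P/2\ge4c_8>0.78$, because $\kappa c_\kappa$
increases with $\kappa$. Equation (\ref{dense}) gives $\delta>0.36$ for
all $\lambda\ge2\cdot4^P$. Thus for every $m\ge2$, in a restoring run or
after a long enough warm-up, the mean degree $2^{P+1}/P$ strictly
outperforms both $\lambda=0$ and all $\lambda\ge2\cdot4^P$. For
comparison, Ref.~\cite{anghel} reports an optimum near
$\lambda=10$--$20$ at $m=2$.

The gain grows without bound with the memory. Choosing $x=(\ln P)/P$
gives $B\le[1+O(\ln^2P/P)]/(2P)$. In a restoring run, or after a
warm-up with $n\ge\Lambda^2P^4$, Eqs.~(\ref{zero}) and (\ref{main})
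yield, for $T\to\infty$ and then $m\to\infty$,
\begin{equation}
\frac{\delta(0)}{\delta(\lambda)}\ge
\big(1-o(1)\big)\frac{2^{m/2}}{\sqrt\pi},
\qquad \lambda=\frac{2^P\ln P}{P}.
\label{gain}
\end{equation}
The same ratio holds throughout the window $P^{-1}\ll x\ll P^{-1/2}$,
with a warm-up of the same length. In this window almost every circle
contains a $D=1$ agent, who tosses only once per $2P$ turns on average.
Few circles contain two $D=0$ agents, who would keep trading the lead.
The degree required is doubly exponential in $m$ but independent of
$N$.

Three questions remain open. For $m\ge2$ we have not proved that
$\ell_t\to\infty$ without a warm-up. We have no matching lower bound on
$\delta$, so for these $m$ the optimum may be higher than
Eq.~(\ref{gain}) indicates and may lie at another degree. Our order of
limits also leaves aside very long runs at fixed $N$, where a leader's
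own market impact can matter.

Finally, the sum rule shows how to remove the harmful effect of links.
The terms of Eq.~(\ref{B}) that grow with $\lambda$ come from tied $D=0$
agents, whose records contain no noise. Let each agent therefore begin
with a random reputation, that is, an initial record drawn
independently and uniformly from $\{0,2,\dots,2H-2\}$. This adapts
Hannan's perturbed leader \cite{hannan}. Noise is known to make changes
of lead rare \cite{devroye}, and random initial strategy scores are
known to calm the ordinary MG \cite{diversity}.

Any two records now coincide with probability at most $1/H$, so
${\rm E}\,Q_t\le\Lambda/H$. The reputations lower the bound (\ref{M}) on
${\rm E}(M_T-M_0)$ by at most $2H$. Equations (\ref{sum}) and
(\ref{Dmin}) then give
\begin{equation}
\langle w\rangle\ge\frac12-\frac{e^{-x}}{4P(1-e^{-xP})}
-\frac{\Lambda}{2H}-O(H/T).
\label{rep}
\end{equation}
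This holds for every $m$, with no warm-up and no assumption on the
dynamics. For $m=1$, $\lambda=8$ and $H=10^4$ it guarantees
$\langle w\rangle>0.48$, against at most $0.424$ for the original rule
at any degree. Taking $H$ large, the success rate approaches $1/2$
exponentially fast in the mean degree. No imitation rule, including
the second-best rule of Ref.~\cite{lo}, can exceed that value.

\end{document}
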